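\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}

\title{A splitting dynamical approach to the minimization of the sum of two nonsmooth convex functions and a smooth nonconvex function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We study the minimization of $f+h+g$, with $f,h$ convex and nonsmooth and $g$ smooth and nonconvex, by the Davis--Yin dynamical system and its discretizations. These include the Douglas--Rachford method, ADMM and the primal-dual hybrid gradient method. We prove convergence of the unmodified methods, at a small constant step size, without the smoothness or surjectivity assumption on which their nonconvex theory has relied. If $f$ and $h$ are piecewise linear-quadratic, all bounded orbits converge for every semi-algebraic $g$. In particular, ADMM converges linearly from every starting point on every nonconvex quadratic program with finite optimal value. If $f$ and $h$ are arbitrary semi-algebraic convex functions satisfying a qualification and a compactness condition, convergence holds for almost every linear perturbation of $g$. The exceptional perturbations cannot be removed: we give one semi-algebraic problem with nonconvergent orbits at every small step size.
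\vspace{1ex}

\noindent\textbf{Key Words.} dynamical systems, three-operator splitting, ADMM, nonconvex optimization, Kurdyka--\L{}ojasiewicz property
\vspace{1ex}

\noindent\textbf{AMS subject classification.} 37N40, 47H05, 49J52, 65K10, 90C26

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{pb}
\inf_{x\in\R^n}\Phi(x),\qquad \Phi=f+h+g,
\end{equation}
where $f,h:\R^n\to\R\cup\{+\infty\}$ are convex and lower semicontinuous, $\dom f\cap\dom h\ne\emptyset$, and $g:\R^n\to\R$ is a possibly nonconvex function with $\beta$-Lipschitz gradient. For a step size $\eta>0$ we attach to it the dynamical system
\begin{equation}\label{ds}
\left\{\begin{array}{l}
x(t)=\prox_{\eta h}(z(t)),\\
y(t)=\prox_{\eta f}\big(2x(t)-z(t)-\eta\nabla g(x(t))\big),\\
\dot z(t)=y(t)-x(t),\qquad z(0)=z_0,
\end{array}\right.
\end{equation}
the continuous version of the splitting of Davis and Yin \cite{DY}. Its right-hand side is globally Lipschitz in $z$, so it has a unique global $C^1$ solution.

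For $h=0$, \eqref{ds} is the forward-backward system of Bo\c{t} and Csetnek \cite{BC}, who proved that its bounded trajectories converge to critical points under the Kurdyka--\L{}ojasiewicz (KL) property. That system needs the proximal operator of the whole nonsmooth part, which is seldom available when there are two constraints or a regularizer composed with a linear map. We ask whether convergence survives, at a small but fixed step size, when the nonsmooth part is split. The answer has three parts, and it is the same for the system and for its discretizations.
\begin{enumerate}
\item Convergence holds if the proximal operator of $h+f(\cdot+b)$ depends on $b$ in a Lipschitz way, with constant $\kappa$, and $\eta$ is at most of order $\min\{\kappa^{-1},\beta^{-1}\kappa^{-2}\}$ (Theorem \ref{global}). This covers all piecewise linear-quadratic $f$ and $h$. If $g$ is quadratic and $\Phi$ is bounded below, the convergence is then linear from every starting point (Theorem \ref{qp}).
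\item Under a qualification and a compactness condition, the Lipschitz property is needed only at the critical points (Theorem \ref{local}). For \emph{all} semi-algebraic $f$ and $h$ it holds there after almost every linear perturbation of $g$ (Theorem \ref{generic}). This covers curved terms such as semidefinite constraints, the nuclear norm and isotropic total variation.
\item Without the perturbation, convergence can fail at every small step size, even if $\Phi$ is strongly convex (Theorem \ref{counter}).
\end{enumerate}
The constant $\kappa$ can be large, and in the second part the threshold for $\eta$ is not explicit. The factor $\kappa^{-2}$ cannot be improved (Remark \ref{sharp}).

The nonconvex convergence theory of these methods bounds the increments of the multiplier by those of the primal variable. For this purpose one proximal term is assumed smooth in \cite{LP,TP,LY,BZ}, a smooth last block and a range condition are assumed in \cite{HLR,WYZ}, and the linear map is assumed surjective in \cite{BN,BCN}. (Several of these works allow the remaining nonsmooth term to be nonconvex, which we do not.) For two nonsmooth terms, the general guarantees known to us modify the method. Yurtsever, Mangalick and Sra \cite{YMS} let the step size shrink with the number of iterations, and Kong and Monteiro \cite{KM} damp the multiplier update. The closest work is that of Zhang and Luo \cite{ZL,ZL2}, extended in \cite{ZPL}. Having observed oscillations of the usual primal-dual iteration over polyhedra, they add an averaged sequence as a proximal center and prove convergence of the new method. We are not aware of an earlier proof of any of the three statements above for the unmodified methods.

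Our Lyapunov function borrows from \cite{ZL} the idea of subtracting the Lagrangian from twice a proximal envelope, and our Lipschitz condition is a relative of their dual error bound. The difference is that our proximal center is a function of the current state and is not a variable of the algorithm. The resulting error involves the derivative of the residual $y-x$. It is absorbed by the dissipation that the firm nonexpansiveness of the convex part provides. The KL argument then follows \cite{BST,BC}. Verdier stratifications, which give the generic result, were brought into optimization in \cite{BHS,DDJ}.

Finally, we describe the discretizations. For $\theta\in(0,1]$, the Davis--Yin method is
\begin{equation}\label{dy}
x_k=\prox_{\eta h}(z_k),\quad y_k=\prox_{\eta f}(2x_k-z_k-\eta\nabla g(x_k)),\quad z_{k+1}=z_k+\theta(y_k-x_k).
\end{equation}
If $\eta\beta<1$, one can also treat $g$ implicitly, which gives the Douglas--Rachford method
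\begin{equation}\label{dr}
x_k=\prox_{\eta(h+g)}(s_k),\quad y_k=\prox_{\eta f}(2x_k-s_k),\quad s_{k+1}=s_k+\theta(y_k-x_k).
\end{equation}
For $\theta=1$, this is ADMM with penalty $1/\eta$ for minimizing $f(y)+(h+g)(x)$ subject to $y=x$. Primal-dual methods for $h(x)+f(Ax)+g(x)$, with an arbitrary matrix $A$, are treated in Subsection \ref{lin}.

\section{Preliminaries}

We write $F=f+h$ and use the limiting subdifferential $\partial$, for which we refer to \cite{RW}. A point $\bar x$ is \emph{critical} if $0\in\partial\Phi(\bar x)=\partial F(\bar x)+\nabla g(\bar x)$.

Let $\psi$ be proper, convex and lower semicontinuous. Then $p=\prox_{\mu\psi}(w)$ if and only if $(w-p)/\mu\in\partial\psi(p)$. The maps $\prox_{\mu\psi}$, $\mathrm{Id}-\prox_{\mu\psi}$ and $2\prox_{\mu\psi}-\mathrm{Id}$ are nonexpansive, and $\|\prox_{\mu\psi}(w)-w\|$ is nondecreasing in $\mu$. The function $\psi$ is \emph{piecewise linear-quadratic} (PLQ) if its domain is a finite union of polyhedra on each of which it is a polynomial of degree at most two. In this case the graph of $\partial\psi$ is a finite union of polyhedra, and the subdifferential sum rule holds for two such functions without qualification \cite[12.30 and 10.22]{RW}.

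\begin{lemma}\label{chain}
If $x(s)$ and $u(s)\in\partial\psi(x(s))$ are Lipschitz on a compact interval, then so is $\psi(x(s))$, and almost everywhere $\frac{d}{ds}\psi(x)=\ip{u}{\dot x}$ and $\ip{\dot u}{\dot x}\ge0$.
\end{lemma}
\begin{proof}
Use $\ip{u(s)}{x(s')-x(s)}\le\psi(x(s'))-\psi(x(s))\le\ip{u(s')}{x(s')-x(s)}$.
\end{proof}

\begin{definition}
A locally Lipschitz $V:\R^n\to\R$ is a \emph{KL function} if for each $\bar z$ there are $\varepsilon>0$ and a continuous concave $\varphi:[0,\varepsilon)\to[0,\infty)$, with $\varphi(0)=0$ and $\varphi'$ continuous and positive on $(0,\varepsilon)$, such that
\[
\varphi'(V(z)-V(\bar z))\dist(0,\partial V(z))\ge1
\]
whenever $\|z-\bar z\|<\varepsilon$ and $0<V(z)-V(\bar z)<\varepsilon$. It has \emph{exponent} $\vartheta$ at $\bar z$ if one can take $\varphi(s)=Cs^{1-\vartheta}$.
\end{definition}

If $V$ is constant on a compact set, one pair $(\varepsilon,\varphi)$ serves all its points \cite[Lemma 6]{BST}. The word \emph{definable} refers to a fixed o-minimal structure on the real field; the semi-algebraic sets are the basic example. Definable locally Lipschitz functions are KL functions \cite{BDLS}. We need two more known results.

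\begin{lemma}[Verdier stratification \cite{Loi}]\label{verdier}
Let $\Gamma_0\subseteq\Gamma$ be definable sets. There is a finite partition of $\Gamma$ into definable $C^2$ manifolds, called strata, such that $\Gamma_0$ is a union of strata and the following holds. If a stratum $M$ meets the closure of another stratum $M'$, then each point of $M$ has a neighborhood $U$ and a constant $C$ with
\[
\dist(\tau,T_{\xi'}M')\le C\|\tau\|\,\|\xi-\xi'\|\qquad(\xi\in M\cap U,\ \xi'\in M'\cap U,\ \tau\in T_\xi M).
\]
\end{lemma}

\begin{lemma}[Robinson \cite{Rob}]\label{robinson}
If $r:\R^n\to\R^n$ is continuous and affine on each of finitely many polyhedra covering $\R^n$, there are $\varepsilon,C>0$ such that $\dist(z,r^{-1}(0))\le C\|r(z)\|$ whenever $\|r(z)\|\le\varepsilon$.
\end{lemma}

\section{Asymptotic analysis}

Put $\ell=\eta\beta$. We regard the following quantities as Lipschitz functions of $z\in\R^n$:
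\begin{gather*}
x=\prox_{\eta h}(z),\qquad q=\nabla g(x),\qquad y=\prox_{\eta f}(2x-z-\eta q),\qquad r=y-x,\\
u=(z-x)/\eta,\qquad v=(2x-z-\eta q-y)/\eta .
\end{gather*}
They satisfy
\begin{equation}\label{kkt}
u\in\partial h(x),\qquad v\in\partial f(x+r),\qquad u+v+\nabla g(x)=-r/\eta .
\end{equation}
Thus $r$ measures the violation of the optimality conditions, and \eqref{ds} reads $\dot z=r(z)$.

An \emph{orbit} is either a solution of \eqref{ds} or a sequence satisfying, for a fixed $\theta\in(0,1]$,
\begin{equation}\label{adm}
z_{k+1}=z_k+\theta p_k,\qquad\|p_k-r(z_k)\|\le\ell\|p_k\| .
\end{equation}
Method \eqref{dy} has $p_k=r(z_k)$. For \eqref{dr}, put $z_k=s_k-\eta\nabla g(x_k)$. Then $x_k=x(z_k)$, $y_k=y(z_k)$ and
\[
\|z_{k+1}-z_k-\theta r(z_k)\|=\eta\|\nabla g(x_{k+1})-\nabla g(x_k)\|\le\ell\|z_{k+1}-z_k\|,
\]
so \eqref{adm} holds. It also holds if $g$ is attached to $f$ instead of $h$. Indeed, $y'=\prox_{\eta(f+g)}(2x-z)$ equals $\prox_{\eta f}(2x-z-\eta\nabla g(y'))$, so $\|y'-y\|\le\ell\|y'-x\|$. Hence both orders of ADMM are covered.

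\subsection{Convergence of the trajectories}

For $b$ in the convex set $\mathcal B=\dom f-\dom h$, which contains $0$, let
\[
P(w,b)=\prox_{h+f(\cdot+b)}(w).
\]

\begin{definition}
Let $\kappa\ge1$. The pair $(f,h)$ is \emph{$\kappa$-stable} if
\begin{equation}\label{S}
\|P(w,b)-P(w,0)\|\le\kappa\|b\|
\end{equation}
for all $w\in\R^n$ and $b\in\mathcal B$. Problem \eqref{pb} is \emph{stable at a critical point} $\bar x$ if \eqref{S} holds, for some $\kappa$, for all $(w,b)\in\R^n\times\mathcal B$ near $(\bar x-\nabla g(\bar x),0)$.
\end{definition}

\begin{lemma}\label{plq}
The pair $(f,h)$ is $\kappa$-stable for some $\kappa$ if both functions are PLQ, or if one of them has a Lipschitz gradient.
\end{lemma}
\begin{proof}
In the PLQ case, $x=P(w,b)$ if and only if $w-x\in\partial h(x)+\partial f(x+b)$. So the graph of $P$ is a finite union of polyhedra. As $P$ is single-valued, each of them is the graph of an affine map on a polyhedron. These polyhedra cover the segment from $(w,0)$ to $(w,b)$, and \eqref{S} follows.

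Now let $x=P(w,b)$. If $\nabla f$ is Lipschitz, use $x=P(w+\nabla f(x)-\nabla f(x+b),0)$. If $\nabla h$ is Lipschitz, use $x+b=P(w+b+\nabla h(x+b)-\nabla h(x),0)$. In both cases \eqref{S} follows because $P(\cdot,0)$ is nonexpansive.
\end{proof}

We now construct the Lyapunov function. Fix $\kappa\ge1$ and $\eta>0$ with
\begin{equation}\label{step}
\ell=\eta\beta\le\frac1{1000\,\kappa^2},
\end{equation}
and put $\mu=16\kappa\eta$. Define the following functions of $z$:
\begin{align*}
L&=g(x)+h(x)+f(y)-\ip{v}{r},\\
E&=g(x)+\min_{\xi\in\R^n}\Big\{F(\xi)-\ip{u+v}{\xi-x}+\frac1{2\mu}\|\xi-x\|^2\Big\},\\
V&=2E-L+\frac{100\kappa^2+1}{2\eta}\|r\|^2 .
\end{align*}
The minimum is attained at $\hat x=\prox_{\mu F}(x+\mu(u+v))$. We put $d=\hat x-x$, so that
\begin{equation}\label{hat}
u+v-d/\mu\in\partial F(\hat x).
\end{equation}
The analysis rests on the inequality
\begin{equation}\label{SI}
\|d\|\le\kappa\|r\| .
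\end{equation}
It is tied to stability as follows. By \eqref{kkt}, $x=P(w,r)$ for $w=x+u+v$. Also $\hat x=\prox_{\mu\psi}(x)$ for $\psi=F-\ip{u+v}{\cdot}$, and $\prox_\psi(x)=P(w,0)$. Hence
\begin{equation}\label{dP}
\|d\|\le\|P(w,0)-P(w,r)\|\qquad\text{if }\mu\le1 .
\end{equation}

\begin{lemma}\label{V}
Assume \eqref{step}. The function $V$ is locally Lipschitz and has the following properties.
\begin{enumerate}
\item[(a)] $E-L\ge\|d\|^2/(2\mu)$ and $V\ge\Phi(\hat x)+\|d\|^2/(2\mu)+\|r\|^2/\eta$.
\item[(b)] Along every Lipschitz curve $z(s)$, almost everywhere,
\begin{align}
\ip{\dot r}{\dot z}&\le-\|\dot r\|^2+\ell(1+\ell)\|\dot z\|^2,\label{firm}\\
\eta\dot V&=-\ip{r}{\dot z}+100\kappa^2\ip{r}{\dot r}+\eta\ip{2d-r}{\dot q}+2\ip{d}{\dot r}-\frac{\ip{d}{\dot x}}{8\kappa}.\label{dV}
\end{align}
\item[(c)] There is $C>0$ such that $|\dot V|\le C(\|r\|+\|d\|)\|\dot z\|$ along such curves, and $\dist(0,\partial V)\le C(\|r\|+\|d\|)$ everywhere.
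\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $\hat x-y=d-r$,
\[
E-L=\big[h(\hat x)-h(x)-\ip{u}{\hat x-x}\big]+\big[f(\hat x)-f(y)-\ip{v}{\hat x-y}\big]+\frac{\|d\|^2}{2\mu},
\]
and both brackets are nonnegative. Next use \eqref{kkt}, the inequality $g(\hat x)\le g(x)+\ip{q}{d}+\frac\beta2\|d\|^2$ and $\mu\beta\le\frac12$ to get
\[
E\ge\Phi(\hat x)+\frac{\ip{r}{d}}{\eta}+\frac{\|d\|^2}{4\mu}\ge\Phi(\hat x)-\frac{16\kappa}{\eta}\|r\|^2 .
\]
Adding the two estimates gives the bound on $V$.

(b) We have $\eta u=z-x$ and $\eta v=x-z-\eta q-r$. By Lemma \ref{chain},
\[
0\le\ip{\eta\dot u}{\dot x}+\ip{\eta\dot v}{\dot x+\dot r}=-\|\dot r\|^2-\ip{\dot r}{\dot z}-\eta\ip{\dot q}{\dot y}.
\]
Nonexpansiveness gives $\|\dot x\|\le\|\dot z\|$, $\eta\|\dot q\|\le\ell\|\dot z\|$ and $\|\dot y\|\le(1+\ell)\|\dot z\|$, which proves \eqref{firm}. By Lemma \ref{chain}, \eqref{kkt} and \eqref{hat},
\begin{align*}
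\eta\dot L&=\eta\ip{q+u+v}{\dot x}-\eta\ip{\dot v}{r}=-\ip{r}{2\dot x-\dot z-\eta\dot q-\dot r},\\
\eta\dot E&=\eta\ip{q+u+v}{\dot x}-\eta\ip{d}{\dot u+\dot v+\dot x/\mu}=-\ip{r}{\dot x}+\Big\langle d,\dot r+\eta\dot q-\frac{\dot x}{16\kappa}\Big\rangle .
\end{align*}
The terms $\ip{r}{\dot x}$ cancel in $2\dot E-\dot L$, and \eqref{dV} follows.

(c) The first bound follows from \eqref{dV}. Applied to segments, it shows that $V$ is locally Lipschitz. As $r$ and $d$ are continuous, the Lipschitz modulus of $V$ at each point is at most $C(\|r\|+\|d\|)$, and this bounds every subgradient.
\end{proof}

\begin{lemma}\label{descent}
Assume \eqref{step}. Let $\theta\in(0,1]$ and $\|p-r(z)\|\le\ell\|p\|$. If \eqref{SI} holds on the segment from $z$ to $z+\theta p$, then
\[
V(z+\theta p)\le V(z)-\frac{\theta}{4\eta}\|p\|^2 .
\]
\end{lemma}
\begin{proof}
Write $r_s=r(z+sp)$ and $I(s)=\int_0^s\|\dot r\|^2$ for $s\in[0,\theta]$. Then $\|r_s-r_0\|^2\le sI(s)\le I(s)$. By \eqref{firm} and the assumption on $p$,
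\begin{align*}
\ip{p}{r_s-r_0}&\le-I(s)+\ell(1+\ell)s\|p\|^2,\\
\ip{r_0-p}{r_s-r_0}&\le\ell\|p\|\sqrt{sI(s)}\le\tfrac14I(s)+\ell^2s\|p\|^2 .
\end{align*}
Adding these and $\frac12\|r_s-r_0\|^2\le\frac12I(s)$, we obtain
\begin{equation}\label{res}
\tfrac12\|r_s\|^2-\tfrac12\|r_0\|^2\le-\tfrac14I(s)+2\ell s\|p\|^2 .
\end{equation}
In particular $\|r\|\le2\|p\|$ on the segment, and so $\|d\|\le2\kappa\|p\|$ there.

Put $I=I(\theta)$ and integrate \eqref{dV} over $[0,\theta]$. Its five terms contribute, in order, at most
\begin{gather*}
-(1-\ell)\theta\|p\|^2+\|p\|\sqrt{\theta I},\qquad-25\kappa^2I+200\kappa^2\ell\theta\|p\|^2,\\
6\kappa\ell\theta\|p\|^2,\qquad4\kappa\|p\|\sqrt{\theta I},\qquad\tfrac14\theta\|p\|^2 .
\end{gather*}
For the second term we used \eqref{res}. Since $5\kappa\|p\|\sqrt{\theta I}-25\kappa^2I\le\frac14\theta\|p\|^2$, the sum is at most $-(\frac12-207\kappa^2\ell)\theta\|p\|^2$. By \eqref{step} this is at most $-\frac14\theta\|p\|^2$.
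\end{proof}

\begin{lemma}\label{orbits}
Assume \eqref{step} and $\inf\Phi>-\infty$. Suppose that \eqref{SI} holds on $\{V<M\}$, where $M\in(-\infty,+\infty]$. Then every orbit starting in this set has the following properties.
\begin{enumerate}
\item[(a)] $V$ is nonincreasing along the orbit, and $\int_0^\infty\|r\|^2dt$, respectively $\theta\sum_k\|r(z_k)\|^2$, is at most $5\eta(V(z_0)-\inf\Phi)$. Moreover $r\to0$, and every cluster point of $x$ is critical.
\item[(b)] If the orbit is bounded and $V$ is a KL function, then the orbit has finite length, and $x$ and $y$ converge to the same critical point.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider one step of \eqref{adm} with $V(z_k)<M$. By Lemma \ref{descent}, $V(z_k+sp_k)\le V(z_k)$ as long as the segment traversed stays in the open set $\{V<M\}$. By continuity it therefore never leaves this set, and the lemma applies to the full step. For the system we have $z(t+s)=z(t)+sr+o(s)$ and $V$ is locally Lipschitz, so we apply the lemma with $\theta\downarrow0$. In the two cases,
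\begin{equation}\label{dec}
V(z_{k+1})\le V(z_k)-\frac{\theta}{4\eta}\|p_k\|^2,\qquad\frac{d}{dt}V(z(t))\le-\frac{\|r\|^2}{4\eta}\quad\text{a.e.}
\end{equation}
As $V\ge\inf\Phi$ and $\|r(z_k)\|\le(1+\ell)\|p_k\|$, the stated bounds follow. They give $r\to0$; for the system we also use $\|\dot r\|\le(2+\ell)\|r\|$. Then $d\to0$ by \eqref{SI}. Passing to the limit in \eqref{kkt} and \eqref{hat} shows that $-\nabla g(\bar x)\in\partial F(\bar x)$ at each cluster point $\bar x$ of $x$.

(b) Let $V^*$ be the limit of $V$ along the orbit and $\Delta=V-V^*$. If $\Delta$ vanishes at some time, the orbit is stationary from then on, by \eqref{dec}. Otherwise, $V=V^*$ on the compact set of cluster points of the orbit. The KL inequality, Lemma \ref{V}(c) and \eqref{SI} then give $c>0$ such that, at all large times,
\begin{equation}\label{K}
\varphi'(\Delta)\|r\|\ge c .
\end{equation}
By \eqref{dec} and the concavity of $\varphi$, there is $c'>0$ with $\frac{d}{dt}\varphi(\Delta)\le-c'\|\dot z\|$, respectively $\varphi(\Delta_{k+1})\le\varphi(\Delta_k)-c'\|z_{k+1}-z_k\|$. So the remaining length of the orbit is at most $\varphi(\Delta)/c'$. Hence $z$ converges, and (a) identifies the limit of $x$ and $y$.
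\end{proof}

Note that $V$ is definable, hence a KL function, if $f$, $h$ and $g$ are definable. The next lemma uses the qualification condition
\begin{equation}\label{CQ}
0\in\inte(\dom f-\dom h).
\end{equation}

\begin{lemma}\label{cq}
Assume \eqref{CQ}. There is $c_0>0$ such that for each $R>0$ there is $C$, independent of $\eta$ and $\kappa$, with the following properties.
\begin{enumerate}
\item[(a)] If $\|x\|\le R$, $\|b\|\le c_0$, $u\in\partial h(x)$ and $v\in\partial f(x+b)$, then $\|v\|\le C(1+\|u+v\|)$.
\item[(b)] At every $z$ with $\|x\|\le R$ and $\|r\|\le c_0$ we have $\|d\|^2\le C\kappa(\|r\|^2+\eta\|r\|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $c_0,R_0>0$ such that each $a$ with $\|a\|\le2c_0$ admits a point $\xi_a$ with $\|\xi_a\|\le R_0$ and $h(\xi_a)+f(\xi_a+a)\le R_0$. Indeed, choose such points for the vertices of a small cube centered at $0$ in $\mathcal B$, and take convex combinations. We also use that $f$ and $h$ are bounded below on bounded sets.

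(a) The subgradient inequalities give
\[
R_0\ge h(x)+f(x+b)+\ip{u+v}{\xi_a-x}+\ip{v}{a-b}.
\]
If $v\ne0$, take $a=2c_0v/\|v\|$. The last term is then at least $c_0\|v\|$.

(b) If $r=0$, then $u+v\in\partial F(x)$ and $d=0$. Otherwise let $a=-2c_0r/\|r\|$ and $t=\|r\|/(\|r\|+2c_0)$, so that $(1-t)r+ta=0$. The point
\[
\xi=(1-t)x+t\xi_a=(1-t)y+t(\xi_a+a)
\]
satisfies $\|\xi-x\|\le C\|r\|$ and, by convexity, $F(\xi)\le h(x)+f(y)+C\|r\|$. By \eqref{kkt} and (a), both $\|u+v\|$ and $\|v\|$ are at most $C(1+\|r\|/\eta)$. Testing the minimum in $E$ with $\xi$ and using Lemma \ref{V}(a),
\[
\frac{\|d\|^2}{2\mu}\le E-L\le C\|r\|\Big(1+\frac{\|r\|}{\eta}\Big)+\frac{C\|r\|^2}{\mu}.
\]
It remains to multiply by $2\mu=32\kappa\eta$.
\end{proof}

We can now prove the main results.

\begin{theorem}\label{global}
Let $(f,h)$ be $\kappa$-stable, as is the case for some $\kappa$ when $f$ and $h$ are PLQ. Suppose that $\inf\Phi>-\infty$, $16\kappa\eta\le1$ and $1000\kappa^2\eta\beta\le1$. Then the following holds for every orbit.
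\begin{enumerate}
\item[(a)] The residual $r$ is square integrable (summable) and tends to $0$, and every cluster point of $x$ is critical.
\item[(b)] If $f,h,g$ are definable and the orbit is bounded, then it has finite length, and $x$ and $y$ converge to the same critical point.
\item[(c)] If $\Phi$ is coercive and \eqref{CQ} holds, then the orbit is bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{dP}, inequality \eqref{SI} holds everywhere. So (a) and (b) follow from Lemma \ref{orbits} with $M=+\infty$. In (c), $\hat x$ is bounded by Lemma \ref{V}(a), and $r,d\to0$. Hence $x$ is bounded. By \eqref{kkt} and Lemma \ref{cq}(a), so are $v$, $u$ and $z=x+\eta u$.
\end{proof}

In particular, the algorithms reach $\|r\|/\eta\le\varepsilon$ in \eqref{kkt} within $O(\varepsilon^{-2})$ iterations.

\begin{theorem}\label{local}
Assume \eqref{CQ}, and let \eqref{pb} be stable at each of its critical points. Consider either of the following situations.
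\begin{enumerate}
\item[(i)] $\dom h$ is bounded, and $z_0$ is arbitrary.
\item[(ii)] $\Phi$ is coercive, and $\|z_0-\xi_0\|\le N\eta$ for a fixed $\xi_0\in\dom\partial f\cap\dom\partial h$ and a fixed $N\ge0$.
\end{enumerate}
Then there is $\eta_0>0$ such that, for every $\eta\in(0,\eta_0]$, every orbit starting at such a point $z_0$ is bounded and satisfies (a) and (b) of Theorem \ref{global}.
\end{theorem}
\begin{proof}
Fix $R>0$. We claim that there are $\rho\in(0,c_0]$ and $\kappa_1$ such that
\[
\|P(x+u+v,0)-x\|\le\kappa_1\|b\|
\]
whenever $\|x\|\le R$, $u\in\partial h(x)$, $v\in\partial f(x+b)$, $\|b\|\le\rho$ and $\|u+v+\nabla g(x)\|\le\rho$. If not, take a sequence of counterexamples with $\rho\to0$ and $\kappa_1\to\infty$. By Lemma \ref{cq}(a), a subsequence of $(x,u,v)$ converges. The limit $\bar x$ of $x$ is critical, and $x+u+v\to\bar x-\nabla g(\bar x)$. Since $x=P(x+u+v,b)$, this contradicts stability at $\bar x$.

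With $C$ from Lemma \ref{cq}, fix $\kappa\ge\max\{1,\kappa_1,C(1+1/\rho),2R/c_0\}$. Let $\eta$ satisfy \eqref{step} and $16\kappa\eta\le1$. Then \eqref{SI} holds at every $z$ with
\begin{equation}\label{region}
\|x\|\le R,\qquad\|r\|\le c_0 .
\end{equation}
Indeed, if $\|r\|\le\rho\eta$, this follows from the claim, \eqref{kkt} and \eqref{dP}. If $\|r\|\ge\rho\eta$, it follows from Lemma \ref{cq}(b).

In case (i), choose $R$ so that $\dom h$ lies in the ball of radius $R$. If $\|r\|>c_0$, then $\|d\|\le2R\le\kappa\|r\|$, because $x,\hat x\in\dom h$. So \eqref{SI} holds everywhere, and we take $M=+\infty$.

In case (ii), let $M=\Phi(\xi_0)+1$, and choose $R$ so that $\{\Phi\le M\}$ lies in the ball of radius $R-1$. On $\{V<M\}$, Lemma \ref{V}(a) gives $\|\hat x\|\le R-1$ and $\|d\|^2/(2\mu)+\|r\|^2/\eta\le M-\inf\Phi$. So \eqref{region} holds on this set when $\eta$ is small.

It remains to check that $V(z_0)<M$. Take $u_0\in\partial h(\xi_0)$ and $v_0\in\partial f(\xi_0)$, so that $\xi_0=\prox_{\eta h}(\xi_0+\eta u_0)=\prox_{\eta f}(\xi_0+\eta v_0)$. By nonexpansiveness, at $z_0$ we have $x,y=\xi_0+O(\eta)$ and $u,v=O(1)$. Testing $E$ with $\xi_0$ gives $E\le\Phi(\xi_0)+O(\eta)$. The subgradient inequalities at $\xi_0$ give $L\ge\Phi(\xi_0)-O(\eta)$. Thus $V(z_0)\le\Phi(\xi_0)+O(\eta)<M$ for small $\eta$.

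In both cases Lemma \ref{orbits} applies, and boundedness follows as in Theorem \ref{global}(c).
\end{proof}

\begin{theorem}\label{generic}
Let $f$ and $h$ be definable and satisfy \eqref{CQ}. For Lebesgue almost every $a\in\R^n$, the following holds for the problem with $g$ replaced by $g-\ip{a}{\cdot}$. It is stable at all its critical points. In situations (i) and (ii), for every sufficiently small $\eta$, $x$ and $y$ converge along every orbit to the same critical point. If $g$ is also definable, the orbits have finite length.
\end{theorem}
\begin{proof}
Consider
\[
e(w,b)=\min_x\big\{h(x)+f(x+b)+\tfrac12\|x-w\|^2\big\}.
\]
On $\R^n\times\inte\mathcal B$ this function is definable, convex and finite, hence locally Lipschitz. It is differentiable in $w$, with $\nabla_we=w-P(w,b)$, and by convexity this partial gradient is continuous in $(w,b)$.

Apply Lemma \ref{verdier} to the graph $\Gamma$ of $e$ and its part $\Gamma_0$ over $\{b=0\}$. The set $\Gamma_0$ is a $C^1$ manifold of dimension $n$. So for $\bar w$ outside a null set $Z$, the point $(\bar w,0,e(\bar w,0))$ lies in a stratum that is open in $\Gamma_0$. Fix such a $\bar w$.

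For almost every $(w,b)$ near $(\bar w,0)$, the point $\xi'=(w,b,e(w,b))$ lies in a stratum of dimension $2n$ with normal vector $\nu=(\nabla e(w,b),-1)$, and $\nu$ is locally bounded. Let $\xi=(w,0,e(w,0))$, so that $\|\xi-\xi'\|\le C\|b\|$. For a unit vector $\zeta\in\R^n$, the vector $\tau=(\zeta,0,\ip{\nabla_we(w,0)}{\zeta})$ is tangent to $\Gamma_0$ at $\xi$. Lemma \ref{verdier} gives
\[
|\ip{P(w,0)-P(w,b)}{\zeta}|=|\ip{\nu}{\tau}|\le C\|b\| .
\]
By continuity, \eqref{S} holds for all $(w,b)$ near $(\bar w,0)$.

Now let $\Lambda(w)=w-P(w,0)+\nabla g(P(w,0))$, which is a Lipschitz map. If $\bar x$ is critical for $\Phi-\ip{a}{\cdot}$, then $\bar w=\bar x-\nabla g(\bar x)+a$ satisfies $\bar x=P(\bar w,0)$ and $\Lambda(\bar w)=a$. Hence the perturbed problem is stable at all its critical points unless $a$ lies in the null set $\Lambda(Z)$, and Theorem \ref{local} applies.

By the area formula, for almost every $a$ the set $\Lambda^{-1}(a)$ has finitely many points in each ball. The same is then true of the critical set. The cluster set of $x$ is compact, consists of critical points, and is connected (for sequences, because $z_{k+1}-z_k\to0$). So it is a single point.
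\end{proof}

\subsection{Convergence rates}

In this subsection $t$ denotes either the continuous time or the iteration number.

\begin{theorem}\label{rates}
Let an orbit in Theorem \ref{global} or \ref{local} converge to $\bar z$, and let $V$ have exponent $\vartheta\in[\frac12,1)$ at $\bar z$.
\begin{enumerate}
\item[(a)] If $\vartheta=\frac12$, then $\|z(t)-\bar z\|=O(e^{-ct})$ for some $c>0$.
\item[(b)] If $\vartheta>\frac12$, then $\|z(t)-\bar z\|=O\big(t^{-(1-\vartheta)/(2\vartheta-1)}\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\Delta>0$ at all times. Inequality \eqref{K} reads $\|r\|\ge c\Delta^\vartheta$. With \eqref{dec} and a new constant $c$, it gives $\dot\Delta\le-c\Delta^{2\vartheta}$, respectively $\Delta_{k+1}\le\Delta_k-c\Delta_k^{2\vartheta}$. If $\vartheta=\frac12$, then $\Delta$ decays exponentially. If $\vartheta>\frac12$, then $\Delta^{1-2\vartheta}$ grows at least linearly; for sequences this uses the convexity of $s\mapsto s^{1-2\vartheta}$. Finally, the remaining length is $O(\Delta^{1-\vartheta})$ by the proof of Lemma \ref{orbits}(b).
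\end{proof}

The next result requires no boundedness, qualification or nondegeneracy assumption.

\begin{theorem}\label{qp}
Let $f$ and $h$ be PLQ, let $\nabla g$ be piecewise affine, and let $\inf\Phi>-\infty$. For $\eta$ as in Theorem \ref{global}, every orbit converges exponentially fast, and $x$ and $y$ converge exponentially fast to the same critical point.
\end{theorem}
\begin{proof}
The map $r$ is piecewise affine, and $r\to0$ along the orbit. By Lemma \ref{robinson}, at large times there is a zero $z'$ of $r$ with $\|z-z'\|\le C\|r(z)\|$. Since \eqref{SI} holds everywhere, Lemma \ref{V}(c) gives $|\dot V|\le C\|r\|\|\dot z\|$ along every segment. This has two consequences.

First, $|V(z)-V(z')|\le C\|r(z)\|^2$, because $r$ is Lipschitz. Second, $V$ is constant on each of the finitely many polyhedra that make up $r^{-1}(0)$. So $V(z')$ takes finitely many values and tends to $V^*$, and it equals $V^*$ at large times. Thus $\Delta\le C\|r\|^2$, which is \eqref{K} with $\varphi(s)=\sqrt s$. We conclude as in Lemma \ref{orbits}(b) and Theorem \ref{rates}(a).
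\end{proof}

For example, let $f$ and $h$ be the indicator functions of an affine subspace and of the nonnegative orthant, and let $g$ be any quadratic. Then ADMM with a sufficiently large fixed penalty converges R-linearly to a KKT point whenever the quadratic program has a finite optimal value.

\subsection{Composition with a linear map}\label{lin}

Let now $f$ be defined on $\R^m$, let $A\in\R^{m\times n}$ be arbitrary, and consider the objective $h(x)+f(Ax)+g(x)$, assumed proper. Fix $\gamma>0$ with $\gamma\ge\|A\|^2$, and put $\sigma=1/(\gamma\eta)$. The primal-dual hybrid gradient method \cite{CP} is
\begin{equation}\label{pdhg}
x_{k+1}=\prox_{\eta(h+g)}(x_k-\eta A^Tv_k),\qquad v_{k+1}=\prox_{\sigma f^*}\big(v_k+\sigma A(2x_{k+1}-x_k)\big).
\end{equation}
Its fully split version \cite{Yan} is, with $q_k=\nabla g(x_k)$,
\begin{equation}\label{pd3o}
\begin{aligned}
x_{k+1}&=\prox_{\eta h}(x_k-\eta q_k-\eta A^Tv_k),\\
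v_{k+1}&=\prox_{\sigma f^*}\big(v_k+\sigma A(2x_{k+1}-x_k-\eta q_{k+1}+\eta q_k)\big).
\end{aligned}
\end{equation}

\begin{corollary}
The following holds for \eqref{pdhg} and \eqref{pd3o}.
\begin{enumerate}
\item[(a)] Let $f,h$ be PLQ, let the objective be bounded below, and let $\eta$ be small enough. Then every cluster point of $(x_k)$ is critical. If $g$ is definable, every bounded sequence $(x_k,v_k)$ converges. If $\nabla g$ is piecewise affine, every sequence $(x_k,v_k)$ converges R-linearly.
\item[(b)] Let $f,h$ be definable with $0\in\inte(\dom f-A\dom h)$. For almost every $a\in\R^n$, the following holds after replacing $g$ by $g-\ip{a}{\cdot}$. Suppose that $\dom h$ is bounded, or that the objective is coercive and $(x_0,v_0)$ is fixed with $x_0\in\dom\partial h$ and $Ax_0\in\dom\partial f$. Then $(x_k)$ converges to a critical point for every small enough $\eta$.
\end{enumerate}
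\end{corollary}
\begin{proof}
We use the lifting of O'Connor and Vandenberghe \cite{OV}. Let $K=[A\ \ (\gamma I-AA^T)^{1/2}]$, so that $KK^T=\gamma I$. On $\R^n\times\R^m$, let $\tilde f=f\circ K$ and $\tilde g(x,\xi)=g(x)$. Let $\tilde h(x,\xi)$ be $h(x)$ if $\xi=0$ and $+\infty$ otherwise. Then
\[
\prox_{\eta\tilde f}(w)=w-\eta K^T\prox_{\sigma f^*}(\sigma Kw).
\]
Substitution shows that, for these data and $\theta=1$, \eqref{dr} becomes \eqref{pdhg} with $s_{k+1}=(x_k,0)-\eta K^Tv_k$. Likewise \eqref{dy} becomes \eqref{pd3o} with $z_{k+1}=(x_k-\eta q_k,0)-\eta K^Tv_k$. As $K^T$ is injective, convergence of the lifted orbit gives that of $v_k$.

The lifted data do not depend on $\eta$. They inherit the PLQ property, definability, coercivity and boundedness of the domain, and
\[
\dom\tilde f-\dom\tilde h=K^{-1}(\dom f-A\dom h).
\]
Thus (a) follows from Theorems \ref{global} and \ref{qp}. For (b), the lifted orbit starts at $(x_0,0)+O(\eta)$. A linear perturbation in $\xi$ changes neither the critical points nor their stability. So the exceptional set in the proof of Theorem \ref{generic} can be taken to be the product of a null subset of $\R^n$ with $\R^m$.
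\end{proof}

\section{Nonconvergent trajectories}

We finally show that Theorem \ref{generic} can fail for an individual $a$. The example uses a phenomenon known in nonlinear programming \cite{Ani}: at a minimizer with quadratic growth, the Lagrangian may have a direction of negative curvature for every multiplier. On $\C^2=\R^4$ let
\begin{equation}\label{ex}
f(\xi,\zeta)=|\zeta+\xi^2|+|\xi|^2,\qquad g(\xi,\zeta)=-\tfrac32|\xi|^2,
\end{equation}
and let $h$ be the indicator function of the disc $\{(\xi,0):|\xi|\le1\}$. The function $f$ is convex, being the maximum over $|\omega|\le1$ of the convex functions $\re(\bar\omega(\zeta+\xi^2))+|\xi|^2$. The data are semi-algebraic, \eqref{CQ} holds and $\dom h$ is compact. Moreover $\Phi=h+\frac12|\xi|^2$ is strongly convex, and $0$ is its only critical point.

\begin{theorem}\label{counter}
For these data there is $\eta_1>0$ such that the following holds for all $\eta\in(0,\eta_1]$ and $\theta\in(0,1]$. Each of \eqref{ds}, \eqref{dy} and \eqref{dr} has a bounded orbit along which $x$ rotates at a constant nonzero speed on a circle of radius $2\eta+O(\eta^2)$ about $0$. In particular, $x$ does not converge and has no critical cluster point.
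\end{theorem}
\begin{proof}
Put $\theta=0$ for \eqref{ds}. Put $\chi=1$ for \eqref{ds} and \eqref{dy}, and $\chi=1-3\eta$ for \eqref{dr}. For $z=(z_1,z_2)$ with $|z_1|<1$ we have
\[
x=(z_1,0),\qquad2x-z-\eta\nabla g(x)=((1+3\eta)z_1,-z_2),
\]
and the variable of \eqref{dr} is $s=(\chi z_1,z_2)$.

All the data are invariant under the rotations $Q_\alpha(\xi,\zeta)=(e^{i\alpha}\xi,e^{2i\alpha}\zeta)$. It therefore suffices to find $z$ with $|z_1|=2\eta+O(\eta^2)$ and a small $m\ne0$ such that
\begin{equation}\label{wave}
r(z)=(\chi mz_1,m'z_2),\qquad m'=2m+\theta m^2,\qquad2\re m+\theta|m|^2=0 .
\end{equation}
Indeed, if $\theta=0$, then $m=i\alpha$ and $Q_{\alpha t}z$ solves \eqref{ds}. If $\theta>0$, then $1+\theta m=e^{i\alpha}$ and $1+\theta m'=e^{2i\alpha}$, so $Q_{k\alpha}z$ is an orbit of the algorithm.

For $|\omega|=1$ define
\[
m=\frac{\eta(1-2\omega)}{\chi(1+2\eta+2\eta\omega)} .
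\]
Then $(2\re m+\theta|m|^2)/\eta=2-4\re\omega+O(\eta)$, uniformly in $\theta$ and $\omega$. By the intermediate value theorem, this expression vanishes at some $\omega=e^{-i\pi/3}+O(\eta)$ on the unit circle. For this $\omega$ we have $m=i\sqrt3\,\eta+O(\eta^2)$ and $m'=2i\sqrt3\,\eta+O(\eta^2)$. Let
\[
\zeta=-\frac{\eta\omega m'}{1+m'},\qquad\text{so that}\qquad\bar\omega\zeta=-2i\sqrt3\,\eta^2+O(\eta^3).
\]
Since $\bar\omega=\frac12+\frac{\sqrt3}2i+O(\eta)$, there is a real $\xi=2\eta+O(\eta^2)$ for which $\bar\omega(\zeta+\xi^2)$ is real. This number equals $2\eta^2+O(\eta^3)$ and is thus positive. Hence $\omega=(\zeta+\xi^2)/|\zeta+\xi^2|$ and $\nabla f(\xi,\zeta)=(2\xi+2\omega\xi,\omega)$. Now set
\[
z_1=\frac{1+2\eta+2\eta\omega}{1+3\eta}\,\xi,\qquad z_2=-\zeta-\eta\omega=-\frac{\eta\omega}{1+m'} .
\]
Then $((1+3\eta)z_1,-z_2)=(\xi,\zeta)+\eta\nabla f(\xi,\zeta)$, so $y=(\xi,\zeta)$. Therefore $r=(\xi-z_1,\zeta)=(\chi mz_1,m'z_2)$, which is \eqref{wave}.
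\end{proof}

\begin{remark}\label{sharp}
The factor $\kappa^{-2}$ in Theorem \ref{global} is optimal. Let $h$ and $f$ be the indicator functions of the lines in $\R^2$ spanned by $(1,0)$ and by $(c,s)=(\cos\alpha,\sin\alpha)$, where $0<\alpha<\pi/2$, and let $g=-\frac\beta2\|\cdot\|^2$. The pair is $\kappa$-stable with $\kappa=1/s$. System \eqref{ds} is linear, with matrix
\[
\begin{pmatrix}c^2(1+\ell)-1&-cs\\ cs(1+\ell)&-s^2\end{pmatrix}.
\]
Its determinant is $s^2$ and its trace is $c^2\ell-2s^2$. For $\eta\beta=2/(\kappa^2-1)$ the trace vanishes, so all nonzero trajectories are periodic and do not converge.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Ani} M. Anitescu, Degenerate nonlinear programming with a quadratic growth condition, SIAM J. Optim. 10 (2000), 1116--1135.
\bibitem{BZ} F. Bian, X. Zhang, A three-operator splitting algorithm for nonconvex sparsity regularization, SIAM J. Sci. Comput. 43 (2021), A2809--A2839.
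\bibitem{BHS} P. Bianchi, W. Hachem, S. Schechtman, Stochastic subgradient descent escapes active strict saddles on weakly convex functions, Math. Oper. Res. 49 (2024).
\bibitem{BDLS} J. Bolte, A. Daniilidis, A. Lewis, M. Shiota, Clarke subgradients of stratifiable functions, SIAM J. Optim. 18 (2007), 556--572.
\bibitem{BST} J. Bolte, S. Sabach, M. Teboulle, Proximal alternating linearized minimization for nonconvex and nonsmooth problems, Math. Program. 146 (2014), 459--494.
\bibitem{BC} R.I. Bo\c{t}, E.R. Csetnek, A forward-backward dynamical approach to the minimization of the sum of a nonsmooth convex with a smooth nonconvex function, ESAIM Control Optim. Calc. Var. 24 (2018), 463--477.
\bibitem{BCN} R.I. Bo\c{t}, E.R. Csetnek, D.-K. Nguyen, A proximal minimization algorithm for structured nonconvex and nonsmooth problems, SIAM J. Optim. 29 (2019), 1300--1328.
\bibitem{BN} R.I. Bo\c{t}, D.-K. Nguyen, The proximal alternating direction method of multipliers in the nonconvex setting: convergence analysis and rates, Math. Oper. Res. 45 (2020), 682--712.
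\bibitem{CP} A. Chambolle, T. Pock, A first-order primal-dual algorithm for convex problems with applications to imaging, J. Math. Imaging Vision 40 (2011), 120--145.
\bibitem{DDJ} D. Davis, D. Drusvyatskiy, L. Jiang, Active manifolds, stratifications, and convergence to local minima in nonsmooth optimization, arXiv:2108.11832.
\bibitem{DY} D. Davis, W. Yin, A three-operator splitting scheme and its optimization applications, Set-Valued Var. Anal. 25 (2017), 829--858.
\bibitem{HLR} M. Hong, Z.-Q. Luo, M. Razaviyayn, Convergence analysis of alternating direction method of multipliers for a family of nonconvex problems, SIAM J. Optim. 26 (2016), 337--364.
\bibitem{KM} W. Kong, R.D.C. Monteiro, Global complexity bound of a proximal ADMM for linearly constrained nonseparable nonconvex composite programming, SIAM J. Optim. 34 (2024), 201--224.
\bibitem{LP} G. Li, T.K. Pong, Douglas--Rachford splitting for nonconvex optimization with application to nonconvex feasibility problems, Math. Program. 159 (2016), 371--401.
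\bibitem{LY} Y. Liu, W. Yin, An envelope for Davis--Yin splitting and strict saddle-point avoidance, J. Optim. Theory Appl. 181 (2019), 567--587.
\bibitem{Loi} T.L. Loi, Verdier and strict Thom stratifications in o-minimal structures, Illinois J. Math. 42 (1998), 347--356.
\bibitem{OV} D. O'Connor, L. Vandenberghe, On the equivalence of the primal-dual hybrid gradient method and Douglas--Rachford splitting, Math. Program. 179 (2020), 85--108.
\bibitem{Rob} S.M. Robinson, Some continuity properties of polyhedral multifunctions, Math. Programming Stud. 14 (1981), 206--214.
\bibitem{RW} R.T. Rockafellar, R.J.-B. Wets, \emph{Variational Analysis}, Springer, 1998.
\bibitem{TP} A. Themelis, P. Patrinos, Douglas--Rachford splitting and ADMM for nonconvex optimization: tight convergence results, SIAM J. Optim. 30 (2020), 149--181.
\bibitem{WYZ} Y. Wang, W. Yin, J. Zeng, Global convergence of ADMM in nonconvex nonsmooth optimization, J. Sci. Comput. 78 (2019), 29--63.
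\bibitem{Yan} M. Yan, A new primal-dual algorithm for minimizing the sum of three functions with a linear operator, J. Sci. Comput. 76 (2018), 1698--1717.
\bibitem{YMS} A. Yurtsever, V. Mangalick, S. Sra, Three operator splitting with a nonconvex loss function, Proc. 38th International Conference on Machine Learning, 2021.
\bibitem{ZL} J. Zhang, Z.-Q. Luo, A proximal alternating direction method of multiplier for linearly constrained nonconvex minimization, SIAM J. Optim. 30 (2020), 2272--2302.
\bibitem{ZL2} J. Zhang, Z.-Q. Luo, A global dual error bound and its application to the analysis of linearly constrained nonconvex optimization, SIAM J. Optim. 32 (2022), 2319--2346.
\bibitem{ZPL} J. Zhang, W. Pu, Z.-Q. Luo, On the iteration complexity of smoothed proximal ALM for nonconvex optimization problem with convex constraints, arXiv:2207.06304.
\end{thebibliography}

\end{document}
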